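\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbL}{{\mathbb L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Perf}{\text{\rm Perf-}}

\newenvironment{pf}{\smallskip\noindent{\bf Proof.}\ }{\qed\smallskip}

\title[The product formula via Serre vanishing]{The product formula for
pretriangulated categories via Serre vanishing}
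\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula $I(X)\bullet I(Y)=I(X\times Y)$ of Bondal,
Larsen and Lunts for the DG categories of injective complexes on smooth projective
varieties. The quasi-equivalence is one explicit DG functor, and Serre's theorems
reduce its verification to a statement about homomorphisms of vector bundles. As an
application we also shorten the proof that standard functors are representable.
\end{abstract}

\maketitle

\section*{Introduction}

Bondal, Larsen and Lunts [BLL] introduced a product $\bullet$ of DG categories,
designed to match the product of varieties. For a smooth projective variety $X$ let
$I(X)$ be the enhancement of its bounded derived category $D(X)$ by injective
complexes. The central theorem of their paper [BLL, Theorem 5.5] is the
quasi-equivalence
$$I(X_1)\bullet \dots \bullet I(X_n)\simeq I(X_1\times \dots \times X_n).$$
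Both of their applications, the representability of standard functors and the
motivic measure $X\mapsto [I(X)]$, rest on it. In this note we give a simpler proof
of this formula, over any field, together with its refinement to all standard
enhancements [BLL, Proposition 5.8].

A proof has to deal with three points.

1) The external product $\boxtimes$ does not preserve injectivity, so it does not
define a DG functor $I(X)\otimes I(Y)\to I(X\times Y)$.

2) It must be shown to induce isomorphisms on all $\Ext$ groups.

3) Its image must be shown to generate $D(X\times Y)$.

In [BLL] the first two points are settled by constructing \v{C}ech enhancements and
comparing them with the injective ones, and the third by quoting theorems of [BoVdB].
Variants of the \v{C}ech method appear in [Ku], [LuSch]. The latter paper also proves
2) for injective complexes, by reduction to the affine case, and [Sch] lifts the tensor
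product to injective enhancements by means of enriched model categories. The proofs in
[To, \S 8.3] and [BFN] go through unbounded derived categories, compact generation and
derived base change. They apply far beyond projective varieties, which ours does not.

We use none of these tools. For 2) we observe that a generator of $D(X)$ stays a
generator when it is twisted. So it is enough to test a very negative generator
against a fixed one. By Serre vanishing there are then no higher $\Ext$ groups, either
on the factors or on the product, and only homomorphisms of vector bundles remain. Thus
the K\"unneth formula for higher coherent cohomology is a consequence of the argument
and not an input. Point 1) does not arise, because we go in the opposite direction and
send an injective complex $K$ on $X\times Y$ to the DG module
$\Hom(\cdot \boxtimes \cdot\,,K)$. This also gives a single DG functor in place of a
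chain of quasi-equivalences. Point 3) follows from the Segre embedding and the lemma on
generators that is already used for 2).

The ingredients are old. The lemma on generators, which we prove in full, is a weak
form of [Or2, Theorem 4]. The passage to DG modules follows Keller's Morita theory
[Ke]. Twisting to remove higher cohomology is Serre's device, familiar for derived
categories from Orlov's ample sequences [Or1]. Our contribution is the reduction of 2)
to degree zero and the resulting arrangement of the proof.

The first two sections are preparatory and the formula is proved in Section 3. In
Section 4 we deduce the representability theorem [BLL, Theorem 6.8], without using
saturatedness or a DG lift of duality.

\section{Generators of triangulated categories}

Throughout, $k$ is a field, and categories and functors are $k$-linear. By a smooth
projective variety we mean a smooth closed subscheme of some $\bbP^N_k$, connected or
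not.

\subsection{D\'evissage}

For a class $\cE$ of objects of a triangulated category $\cS$, let
$\langle \cE\rangle$ be the smallest \'epaisse subcategory containing $\cE$. Here
{\it \'epaisse} means strictly full, triangulated and closed under direct summands. The
class $\cE$ {\it classically generates} $\cS$ if $\langle \cE\rangle=\cS$.

Let $\eta$ be a morphism of cohomological functors on $\cS$. By the five lemma, the
objects $A$ such that $\eta_{A[j]}$ is bijective for all $j$ form an \'epaisse
subcategory. So bijectivity may be tested on the shifts of classical generators. We
call this {\it d\'evissage}.

A category is {\it Karoubian} if its projectors split. A triangulated category with
countable direct sums is Karoubian [BN, Proposition 3.2], and hence so are its
\'epaisse subcategories. The next lemma goes back to [Be].

\begin{lemma}\label{dev}
Let $F:\cS\to \cT$ be an exact functor, where $\cS=\langle\cE\rangle$ is Karoubian.
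Suppose that $F$ is bijective on $\Hom(E,E'[j])$ for all $E,E'\in\cE$ and $j\in\bbZ$.
Then $F$ is an equivalence of $\cS$ with $\langle F(\cE)\rangle$.
\end{lemma}

\begin{pf}
D\'evissage in each variable shows that $F$ is full and faithful, so its essential
image is triangulated. A direct summand of $F(A)$ is given by a projector, which comes
from a projector of $A$, and the latter splits. So the essential image is \'epaisse,
and $F(\cE)$ classically generates it.
\end{pf}

\subsection{Generators on a projective variety}

Let $X\subset\bbP^N$ be a smooth projective variety. Write $C(X)$ for the DG category
of bounded below complexes of $\cO_X$-modules whose cohomology is bounded and coherent,
$D(X)$ for the corresponding derived category, and $I(X)\subset C(X)$ for the full
subcategory of complexes with injective terms. Every object of $C(X)$ has a resolution
in $I(X)$, and
\begin{equation}\label{inj}
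H^j\Hom_{C(X)}(A,K)=\Ext^j(A,K)\quad\text{for } A\in C(X),\ K\in I(X).
\end{equation}
In particular we have an equivalence $\epsilon_{I(X)}:Ho(I(X))\to D(X)$, where $Ho$
denotes the homotopy category. The category $D(X)$ is Karoubian, being \'epaisse in the
derived category of all $\cO_X$-modules.

Recall Serre's theorems [Ha, II.5.17, III.5.2]: if $F$ is coherent and $m\gg 0$, then
$F(m)$ is generated by finitely many global sections and $H^j(X,F(m))=0$ for $j>0$.

\begin{lemma}[{[Or2]}]\label{gen}
a) The line bundles $\cO(m)$, $m\in\bbZ$, classically generate $D(X)$.

b) Put $E=\cO\oplus\cO(1)\oplus\dots\oplus\cO(N)$. For each $m$ the single bundle
$E(m)$ classically generates $D(X)$.
\end{lemma}

\begin{pf}
a) By truncation it is enough to obtain every coherent sheaf $F$. Put $r=2\dim X+1$.
Global generation gives an exact sequence of coherent sheaves
$$0\to G\to P_{r-1}\to\dots\to P_0\to F\to 0$$
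in which each $P_i$ is a finite sum of bundles $\cO(m)$. It yields an exact triangle
$P_\bullet\to F\to G[r]$. As $X$ is smooth, $H^p(X,{\mathcal E}xt^q(F,G))=0$ whenever
$p$ or $q$ exceeds $\dim X$. Hence $\Ext^r(F,G)=0$, and $F$ is a direct summand of
$P_\bullet$ in $D(X)$.

b) The homogeneous coordinates have no common zero, so their Koszul complex
$$0\to\cO(m)\to\cO(m+1)^{\oplus(N+1)}\to\dots\to\cO(m+N+1)\to 0$$
is exact on $X$. Thus a triangulated subcategory containing $N+1$ consecutive twists of
$\cO$ contains the next one on either side, and so all of them. Now apply a).
\end{pf}

\section{DG modules and enhancements}

This section fixes notation; see [Ke], [Dr] for the foundations. We work in a universe
in which the DG categories $I(X)$ are small.

\subsection{Perfect DG modules}

By a {\it module} over a DG category $\cA$ we mean a contravariant DG functor from
$\cA$ to complexes of vector spaces. The {\it free} modules are
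$h^a=\Hom_{\cA}(\cdot\,,a)$, $a\in\cA$. In the derived category $D(\cA)$ of modules the
Yoneda lemma reads
\begin{equation}\label{yon}
\Hom_{D(\cA)}(h^a,M)=H^0M(a).
\end{equation}
A module is {\it semi-free} if it has an exhaustive filtration
$0=M_0\subset M_1\subset\dots$ whose quotients are direct sums of shifts of free
modules. Such modules form a DG category $SF(\cA)$, and $Ho(SF(\cA))\to D(\cA)$ is an
equivalence.

\begin{defn}[{[BLL]}]
The full DG subcategory $\Perf\cA\subset SF(\cA)$ consists of the semi-free modules
lying in $\langle h^a: a\in\cA\rangle\subset D(\cA)$. One puts
$$\cA_1\bullet\dots\bullet\cA_n=\Perf(\cA_1\otimes\dots\otimes\cA_n).$$
\end{defn}

Since $D(\cA)$ has direct sums, $Ho(\Perf\cA)$ is Karoubian.

The {\it bar resolution} of a module $M$ is
$${\bf B}(M)=\bigoplus_{s\geq 0}\ \bigoplus_{a_0,\dots,a_s}
M(a_s)\otimes\Hom(a_{s-1},a_s)\otimes\dots\otimes\Hom(a_0,a_1)\otimes h^{a_0}[s],$$
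with the usual differential. It is a DG functor of $M$, and the augmentation
${\bf B}(M)\to M$ is a quasi-isomorphism. It is semi-free: the filtration by $s$ has as
quotients sums of modules $V\otimes h^a$ with $V$ a complex of vector spaces, and we
refine it using $\ker d\subset V$.

\subsection{Standard enhancements}

The following notions are not needed for Theorem \ref{main}. An {\it enhancement} of
$D(X)$ is a pretriangulated DG category $\cA$ with an exact equivalence
$\epsilon:Ho(\cA)\to D(X)$. It is {\it standard} if it is joined to
$(I(X),\epsilon_{I(X)})$ by a chain of quasi-equivalences of enhancements, that is, of
quasi-equivalences commuting with the functors $\epsilon$ up to isomorphism.

A DG functor $G:\cA\to\cB$ gives a DG functor $\Ind_G:SF(\cA)\to SF(\cB)$, where
$$\Ind_G(M)(b)=M\otimes_{\cA}\Hom_{\cB}(b,G(\cdot)).$$
It satisfies $\Ind_G(h^a)=h^{G(a)}$, naturally in $a$.

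\section{The product formula}

Let $X_1,\dots,X_n$ be smooth projective varieties. Put
$$Z=X_1\times\dots\times X_n,\qquad \cA=I(X_1)\otimes\dots\otimes I(X_n),$$
and give $Z$ the Segre embedding, so that
$\cO_Z(m)=\cO(m)\boxtimes\dots\boxtimes\cO(m)$.

Let $A_i\in C(X_i)$. The stalk of $A_1\boxtimes\dots\boxtimes A_n$ at a point with
projections $x_i$ is a localization of $(A_1)_{x_1}\otimes_k\dots\otimes_k(A_n)_{x_n}$.
Since $\otimes_k$ and localization are exact, the cohomology sheaves are
\begin{equation}\label{coh}
\cH^*(A_1\boxtimes\dots\boxtimes A_n)=\cH^*(A_1)\boxtimes\dots\boxtimes\cH^*(A_n).
\end{equation}
So the external product, with the Koszul sign rule on morphisms, is a DG functor
$$T:\cA\to C(Z),\qquad T(A_1\otimes\dots\otimes A_n)=A_1\boxtimes\dots\boxtimes A_n.$$
Define a DG functor $\Phi$ from $I(Z)$ to $\cA$-modules by
$$\Phi(K)(a)=\Hom_{C(Z)}(Ta,K).$$

\begin{thm}\label{main}
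The DG functor ${\bf B}\Phi$ is a quasi-equivalence
$$I(X_1\times\dots\times X_n)\longrightarrow I(X_1)\bullet\dots\bullet I(X_n).$$
\end{thm}

We first compute morphisms between external products, beginning with degree zero.

\begin{lemma}\label{zero}
For vector bundles $P_i,Q_i$ on $X_i$ the map
$$\textstyle\bigotimes_i\Hom(P_i,Q_i)\longrightarrow
\Hom(P_1\boxtimes\dots\boxtimes P_n,\ Q_1\boxtimes\dots\boxtimes Q_n)$$
is bijective.
\end{lemma}

\begin{pf}
Consider the same map over open subsets $U_i\subset X_i$. If each $U_i$ is affine and
trivializes $P_i$ and $Q_i$, the map is a sum of copies of the isomorphism
$\bigotimes\cO(U_i)=\cO(\prod U_i)$. Each $X_i$ has a finite covering by such subsets,
and their intersections are of the same kind. In each variable $U_i$ both sides satisfy
the sheaf axiom for finite coverings, because $\otimes_k$ is exact. So we may replace
the $U_i$ by the $X_i$ one at a time.
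\end{pf}

\begin{lemma}\label{all}
For all $a,b\in\cA$ the map induced by $T$,
$$\kappa:H^*\Hom_{\cA}(a,b)\longrightarrow\Ext^*(Ta,Tb),$$
is bijective.
\end{lemma}

\begin{pf}
Let $E_i$ be the bundle on $X_i$ from Lemma \ref{gen} b), and put
$W=E_1\boxtimes\dots\boxtimes E_n$. Apply Serre vanishing to the $n+1$ bundles
$E_i^\vee\otimes E_i$ and $W^\vee\otimes W$. We get an $m$ such that
\begin{equation}\label{van}
\Ext^j(E_i(-m),E_i)=0,\qquad \Ext^j(W(-m),W)=0
\end{equation}
for all $i$ and all $j\neq 0$.

Write $a=\bigotimes A_i$ and $b=\bigotimes B_i$. As DG functors preserve shifts and
cones, $\kappa$ is, in each of these $2n$ variables, a morphism of cohomological
functors on $Ho(I(X_i))\simeq D(X_i)$, and shifting a variable only shifts the degree.
Each of $E_i(-m)$ and $E_i$ classically generates $D(X_i)$. By d\'evissage in one
variable after another, we may therefore assume that $A_i$ is a resolution of $E_i(-m)$
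and $B_i$ is a resolution of $E_i$.

By (\ref{inj}) the source of $\kappa$ is now $\bigotimes\Ext^*(E_i(-m),E_i)$, and by
(\ref{coh}) its target is $\Ext^*(W(-m),W)$. By (\ref{van}) both are concentrated in
degree zero. There a morphism is identified with the map it induces on $\cH^0$, so
$\kappa$ is the bijection of Lemma \ref{zero}.
\end{pf}

\noindent{\bf Proof of Theorem \ref{main}.}
For each $a\in\cA$ choose a quasi-isomorphism $u_a:Ta\to K_a$ with $K_a\in I(Z)$. The
$K_a$ include resolutions of all the bundles $\cO_Z(m)$, so by Lemma \ref{gen} a) they
classically generate $Ho(I(Z))$.

By Lemma \ref{all} and (\ref{inj}), the morphism of modules
$$v_a:h^a\to\Phi(K_a),\qquad f\mapsto u_a\circ T(f),$$
is a quasi-isomorphism. For any $K\in I(Z)$ consider the composition
$$\Hom_{Ho(I(Z))}(K_a,K)\stackrel{\Phi}{\longrightarrow}
\Hom_{D(\cA)}(\Phi K_a,\Phi K)\stackrel{v_a^*}{\longrightarrow}
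\Hom_{D(\cA)}(h^a,\Phi K).$$
By (\ref{yon}) and (\ref{inj}) the last group is $\Hom_{D(Z)}(Ta,K)$, and the
composition is $g\mapsto g\circ u_a$. This is bijective, and so is $v_a^*$. Hence the
first arrow is bijective.

By Lemma \ref{dev}, $\Phi$ induces an equivalence of $Ho(I(Z))$ with the subcategory
$\langle\Phi K_a\rangle=\langle h^a\rangle$ of $D(\cA)$. Since ${\bf B}\Phi(K)$ is a
natural semi-free resolution of $\Phi(K)$, this says that ${\bf B}\Phi$ takes values in
$\Perf\cA$ and is a quasi-equivalence onto it.\qed

\medskip

The quasi-equivalence is compatible with external products, and any standard
enhancements may be used in place of the $I(X_i)$.

\begin{prop}\label{std}
Let $(\cA_i,\epsilon_i)$ be a standard enhancement of $D(X_i)$ for each $i$. Then there
is a standard enhancement $(\cA_1\bullet\dots\bullet\cA_n,\epsilon)$ of $D(Z)$ with an
isomorphism
$$\epsilon(h^{A_1\otimes\dots\otimes A_n})\simeq
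\epsilon_1(A_1)\boxtimes\dots\boxtimes\epsilon_n(A_n),$$
natural in the objects $A_i\in Ho(\cA_i)$.
\end{prop}

\begin{pf}
If $\cA_i=I(X_i)$, take $\epsilon=\epsilon_{I(Z)}\circ Ho({\bf B}\Phi)^{-1}$. Then $v_a$
and $u_a$ give isomorphisms $\epsilon(h^a)\simeq K_a\simeq Ta$. To check naturality,
let $f:a\to b$ be a morphism in $Ho(\cA)$ and let $g:K_a\to K_b$ be the homotopy class
with $gu_a=u_bT(f)$. This is an equality in $H^0\Phi(K_b)(a)$, and by (\ref{yon}) it
means that $\Phi(g)v_a=v_bh^f$.

Next let $G_i:\cA_i\to\cA_i'$ be quasi-equivalences of enhancements. Since $k$ is a
field, $G=\bigotimes G_i$ is a quasi-equivalence. As $\Ind_G(h^a)=h^{G(a)}$, Lemma
\ref{dev} shows that $\Ind_G$ restricts to a quasi-equivalence of the
$\bullet$-products. Transporting $\epsilon$ along it, we see that the proposition holds
for the $\cA_i$ if and only if it holds for the $\cA_i'$. Hence it holds for all
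standard enhancements.
\end{pf}

\section{An application: kernels of standard functors}

Let $X$ and $Y$ be smooth projective varieties, and let $p,q$ be the projections of
$X\times Y$ to $X$ and $Y$. For $P\in D(X\times Y)$ put
$F_P(\cdot)=\bbR q_*(p^*(\cdot)\stackrel{\bbL}{\otimes}P)$. Write $A^\vee$ for the
derived dual of $A\in D(X)$. The usual adjunctions give
\begin{equation}\label{adj}
\Hom(A\boxtimes B,P)=\Hom(B,F_P(A^\vee)),
\end{equation}
and the structure sheaf $\cO_\Delta$ of the diagonal in $X\times X$ gives the identity
functor [Hu, Chapters 3 and 5].

A functor $F:D(X)\to D(Y)$ is {\it standard} if, up to isomorphism, it is induced by a
DG functor $G:\cA\to\cB$ between standard enhancements of $D(X)$ and $D(Y)$.

\begin{thm}[{[BLL, Theorem 6.8]}]
Every covariant standard functor $F:D(X)\to D(Y)$ is isomorphic to $F_P$ for some
$P\in D(X\times Y)$.
\end{thm}

As in the Eilenberg--Watts theorem and its derived versions [To], [BFN], we obtain $P$
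by applying the functor to one factor of the diagonal.

\begin{pf}
Identify $Ho(\cA)$ with $D(X)$ and $Ho(\cB)$ with $D(Y)$. Let $\epsilon$ denote the
equivalences of Proposition \ref{std} for $X\times X$ and $X\times Y$. For
$N\in\cA\bullet\cB$ that proposition, together with (\ref{yon}) and (\ref{adj}), gives
\begin{equation}\label{ker}
H^0N(A\otimes B)=\Hom(B,F_{\epsilon(N)}(A^\vee)),
\end{equation}
naturally in $A$ and $B$. The same holds for $\cA\bullet\cA$.

Choose $M\in\cA\bullet\cA$ with $\epsilon(M)\simeq\cO_\Delta$. The $\cA$-module
$M_A=M(A\otimes\cdot)$ is semi-free, for the same reason as the bar resolution: it is
filtered by sums of shifts of modules $\Hom(A,A')\otimes h^{A''}$. By (\ref{ker}),
$H^0M_A(B)=\Hom(B,A^\vee)$. By the Yoneda lemma this isomorphism comes from a unique
morphism $h^{A^\vee}\to M_A$ in $Ho(SF(\cA))$, which is natural in $A$. Letting $B$ run
over shifts, we see that it is a quasi-isomorphism, and hence invertible in
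$Ho(SF(\cA))$.

Put $N=\Ind_{1\otimes G}(M)$. It lies in $\cA\bullet\cB$, since induction is exact and
preserves free modules. Induction in the second variable commutes with evaluation in
the first, so
$$N(A\otimes\cdot)=\Ind_G(M_A)\simeq\Ind_G(h^{A^\vee})=h^{G(A^\vee)}$$
in $Ho(SF(\cB))$, naturally in $A$. Comparing with (\ref{ker}) we get
$F_{\epsilon(N)}(A^\vee)\simeq F(A^\vee)$, naturally in $A$. Since duality is an
anti-equivalence of $D(X)$, we may take $P=\epsilon(N)$.
\end{pf}

\end{document}
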